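\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Gq}[3]{G\biggl[\begin{array}{c}#1\\#2\end{array}\Big|\;#3\,\biggr]_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dwork hypersurfaces and their twists]{The number of $\F_q$-points on Dwork hypersurfaces\\ and their twists: formula, distribution and sharp bounds}
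\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the number of $\F_q$-points on twisted Dwork hypersurfaces, and on twisted monomial deformations of diagonal hypersurfaces, in terms of McCarthy's $p$-adic hypergeometric function. There is no condition on $q$. For the Dwork hypersurface itself, of degree $n$ prime to $q$, we split the formula into irreducible terms and find their joint distribution. We deduce that the resulting bound for the error term is optimal in a residue class of primes $p$ modulo $n$ if and only if $n/\gcd(n,p-1)$ is odd or $\gcd(n,p-1)=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

The pencil of hypersurfaces
\begin{equation}\label{Dwork}
x_1^n+x_2^n+\dots+x_n^n-n\lambda\,x_1x_2\cdots x_n=0
\end{equation}
was an early testing ground for Dwork's study of zeta functions in families \cite{Dw}. Its periods are hypergeometric series, and Koblitz \cite{Ko} found that its point counts over $\F_q$, for $q\equiv1\pmod n$, have a parallel description by Gauss sums. He treated more generally the hypersurfaces
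\begin{equation}\label{Koblitz}
x_1^D+\dots+x_n^D-D\lambda\,x_1^{h_1}\cdots x_n^{h_n}=0,\qquad D=h_1+\dots+h_n .
\end{equation}

After special cases due to Goodson \cite{Go} and to Barman, Rahman and Saikia \cite{BRS}, McCarthy \cite[Theorem 2.2]{M2} counted the $\F_p$-points on (\ref{Dwork}) for all odd $p\nmid n$. His formula is a main term plus $\gcd(n,p-1)^{n-2}$ values of the $p$-adic hypergeometric function of \cite{M1}. The strongest result of this kind known to us is in \cite{M3}. It replaces $\F_p$ by $\F_q$ and, extending Sulakashna and Barman \cite{SB}, covers (\ref{Koblitz}) when $p\nmid 2Dh_1\cdots h_n$. The formula for (\ref{Koblitz}) contains an extra sum of products of Gauss sums, and it is suggested in \cite{M3} that this sum cannot in general be absorbed into the hypergeometric terms. There are related formulas by Nakagawa \cite{Na}, under congruence conditions on $q$, and by Abdelraouf \cite{Ab}, for the points in the torus. On the cohomological side, Katz \cite{K3} identified the eigenspaces of the diagonal symmetries with hypergeometric sheaves, and Goutet \cite{Gou} refined the decomposition for (\ref{Dwork}) using permutations of the coordinates.

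Our aim is to strengthen McCarthy's theorem in two ways. First, we prove one formula for (\ref{Dwork}), for (\ref{Koblitz}), and for all their twists by permutations and rescalings of the coordinates. It holds over every finite field, including when $p=2$ or $p$ divides the exponents, and it has no extra sum. Second, for (\ref{Dwork}) we reduce the formula to irreducible terms and determine how they are jointly distributed as $\lambda$ varies. This decides, for every $n\ge3$ and every residue class of primes modulo $n$, whether the bound that the formula gives is best possible.

The point count follows the method of Weil \cite{W1} and Koblitz. The use of Gauss sums over extension fields to handle parameters that are permuted by $q$ comes from Katz \cite[\S8.8]{K1} and Beukers \cite{Be}. The toric analogue of our twists is the trace and norm problem studied by Moisio and Wan \cite{MW}. The distribution results rest on the work of Beukers and Heckman \cite{BH}, Katz \cite{K2} and Deligne \cite{De}.

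\section{Statement of Results}\label{sec_Results}

Let $q=p^r$ be any prime power. Write $\Gamma_p$ for Morita's gamma function and $\omega$ for the Teichm\"uller character of $\overline{\F}_p^{\,*}$. We fix a compatible system of rational powers of $-p$, and an identification of $\overline{\Q}_p$ with $\mathbb{C}$. Let $\cQ:=(\Q\cap\Z_p)/\Z$, let $\langle x\rangle\in[0,1)$ represent $x\in\cQ$, and let $\cQ_q:=\frac1{q-1}\Z/\Z$. The characters of $\F_q^*$ are $\chi_y:=\omega^{-(q-1)y}$ for $y\in\cQ_q$. For odd $q$ we put $\phi:=\chi_{1/2}$.

A \emph{list} is a finite multiset $S$ in $\cQ$. It has length $\#S$ and sum $\Sigma S$, and we put
$$\gamma(S):=\prod_{x\in S}\prod_{k=0}^{r-1}(-p)^{\langle p^kx\rangle}\,\Gamma_p\bigl(\langle p^kx\rangle\bigr).$$

\begin{defi}[cf.\ {\cite[Definition 5.1]{M1}}]\label{def_G}
For lists $A$, $B$ and $t\in\F_q^*$, let
$$\Gq{A}{B}{t}:=\frac{-1}{q-1}\sum_{y\in\cQ_q}\chi_y\bigl((-1)^{\#A}t\bigr)\,\frac{\gamma(A-y)}{\gamma(A)}\,\frac{\gamma(-B+y)}{\gamma(-B)}.$$
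\end{defi}

\noindent When $p$ is odd and both lists have length $s$, this is McCarthy's ${}_sG_s$. We also write it as $G[A;B\,|\,t]_q$. If both lists are empty, it vanishes for $t\ne1$.

Let $n\ge2$, and let $h_1,\dots,h_n$ be positive integers with sum $D$ and greatest common divisor $1$. Let $\sigma$ be a permutation of $\{1,\dots,n\}$ with $h_{\sigma(i)}=h_i$. Then
$$V:=\{x\in\overline{\F}_q^{\,n}: x_{\sigma(i)}=x_i^q\text{ for all }i\}$$
is an $\F_q$-algebra of dimension $n$. For $a\in V^*$ and $\mu\in\F_q^*$, we consider the hypersurface
\begin{equation}\label{Twist}
a_1x_1^D+\dots+a_nx_n^D-\mu\,x_1^{h_1}\cdots x_n^{h_n}=0
\end{equation}
in $\mathbb{P}(V)\cong\mathbb{P}^{n-1}(\F_q)$. Choosing one index $i$ in each cycle of $\sigma$, of length $f_i$, identifies $V$ with $\prod\F_{q^{f_i}}$. Equation (\ref{Twist}) then reads $\sum\Tr(a_ix_i^D)=\mu\prod\Nm(x_i)^{h_i}$.

A vector $u\in\cQ^n$ with $u_i=qu_{\sigma(i)}$ for all $i$ defines a character $\chi_u(x):=\prod\omega(x_i)^{-(q^{f_i}-1)u_i}$ of $V^*$, with one factor for each cycle. Let
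$$W:=\{u\in\cQ^n: u_i=qu_{\sigma(i)}\text{ and }Du_i=h_i\,\Sigma u\text{ for all }i\},$$
and put $u\sim u+yh$ for $y\in\cQ_q$, where $h=(h_1,\dots,h_n)$. For $u\in W$ form the lists
$$A_u^0:=[\,v\in\cQ\mid Dv=-\Sigma u\,],\qquad B_u^0:=\bigsqcup_{i=1}^n\,[\,v\in\cQ\mid h_iv=-u_i\,].$$
Let $Z_u$ be the set of elements that occur in both. Removing one copy of each of them from each list leaves disjoint lists $A_u$ and $B_u$. Put $\delta(u):=1$ if $0\in Z_u$ and $\delta(u):=0$ otherwise, and set
$$C(u):=q^{\delta(u)-1}\,\gamma(u)\,\gamma(-\Sigma u)\,\chi_u(-\mu/a),\qquad
t:=\Bigl(\frac{\mu}{D'}\Bigr)^{D}\prod_{i=1}^n\Bigl(\frac{h_i'}{a_i}\Bigr)^{h_i}\in\F_q^*.$$
Here $k'$ denotes the prime-to-$p$ part of an integer $k$.

\begin{theorem}\label{thm_Main}
For every prime power $q$, the number of points in $\mathbb{P}(V)$ on \textup{(\ref{Twist})} is
$$N=\frac{q^{n-1}-1}{q-1}+(-1)^n\sgn(\sigma)\sum_{[u]\in W/\sim}C(u)\;\Gq{A_u}{B_u}{t}.$$
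Each summand is independent of the representative $u$.
\end{theorem}

To recover \cite[Theorem 2.2]{M2}, take $q=p$, $\sigma=1$, $a_i=h_i=1$ and $\mu=n\lambda$, and choose representatives with a zero entry. Then $u=w/d$ with $w$ integral and $d=\gcd(n,p-1)$, and we get $t=\lambda^n$ and $C(u)=(-p)^{\sum w_i/d}\prod\Gamma_p(w_i/d)$. Taking $\sigma=1$ and general $h$ gives a formula for (\ref{Koblitz}) without the extra sum of \cite{M3}.

The formula in \cite[Corollary 2.3]{M2} has a single hypergeometric term, but requires $\gcd(n,p-1)=1$. For a suitable twist in prime degree this restriction disappears.

\begin{cor}\label{cor_Norm}
Let $n\ne p$ be an odd prime, $a\in\F_{q^n}^*$ and $\lambda\in\F_q^*$, with $\lambda^n\ne\Nm(a)$. The number of points in $\mathbb{P}(\F_{q^n})$ on $\Tr(ax^n)=n\lambda\Nm(x)$ is
$$\frac{q^{n-1}-1}{q-1}-\Gq{\frac1n,\ \frac2n,\ \dots,\ \frac{n-1}n}{1,\ \ 1,\ \ \dots,\ \ 1}{\frac{\lambda^n}{\Nm(a)}}.$$
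\end{cor}

\begin{cor}\label{cor_Bound}
In Theorem \ref{thm_Main}, if $t\neq1$ then
$$\Bigl|N-\frac{q^{n-1}-1}{q-1}\Bigr|\le q^{(n-2)/2}\sum_{[u]\in W/\sim}\max(\#A_u,\#B_u).$$
For \textup{(\ref{Dwork})}, with $p\nmid n$ and $d=\gcd(n,q-1)$, the sum on the right equals
$$\beta(n,d):=(n-d)\,d^{\,n-2}+\frac{(d-1)^n+(-1)^n(d-1)}{d}.$$
\end{cor}

\noindent Deligne's general bound for smooth hypersurfaces has the constant $\beta(n,n)$.

For the rest of this section let $n\ge3$, $p\nmid n$ and $d:=\gcd(n,q-1)$. Let $N_q(\lambda)$ be the number of points in $\mathbb{P}^{n-1}(\F_q)$ on (\ref{Dwork}). For $\lambda\in U:=\{\lambda\in\F_q^*:\lambda^n\ne1\}$ put
$$E_q(\lambda):=(-1)^n\,q^{-(n-2)/2}\Bigl(N_q(\lambda)-\frac{q^{n-1}-1}{q-1}\Bigr).$$
A \emph{type} is a triple $\tau=(e,\nu,\zeta)$ in which
\begin{itemize}
\item $e$ divides $d$, and $m:=n/e$ satisfies $m\ge2$ and $m\equiv n\pmod 2$;
\item $\nu$ is a list of $m$ elements of $\frac ed\Z/\Z$ with sum $0$, fixed by no nonzero translation, and taken up to translation;
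\item $\zeta\in\F_q$ satisfies $\zeta^e=1$.
\end{itemize}
Let $A_\nu$, $B_\nu$ and $\delta(\nu)$ be attached to $\nu$ as above, for the untwisted Dwork hypersurface of degree $m$. The two lists have the same length $s=s_\tau\ge1$. If $n_1,n_2,\dots$ are the multiplicities in $\nu$, define
$$H_\tau(\lambda):=q^{\delta(\nu)-m/2}\,\gamma(\nu)\;\Gq{A_\nu}{B_\nu}{\frac{\lambda^m}{\zeta}},\qquad M_\tau:=\frac{n!}{e\prod_k(n_k!)^e}.$$
Let $\epsilon_\tau:=\phi(-1)^{m/2}$ if $e$ is even, and $\epsilon_\tau:=1$ otherwise.

\begin{theorem}\label{thm_Irred}
For $\lambda\in U$ we have $E_q(\lambda)=\sum_\tau\epsilon_\tau M_\tau H_\tau(\lambda)$, summed over all types. Moreover
$$\frac1q\sum_{\lambda\in U}H_\tau(\lambda)\overline{H_{\tau'}(\lambda)}=\begin{cases}1+O_n(q^{-1/2})&\text{if }\tau=\tau',\\ O_n(q^{-1/2})&\text{otherwise.}\end{cases}$$
In particular the $H_\tau$ are linearly independent for large $q$, and $E_q$ has mean square $\sum_\tau M_\tau^2+O_n(q^{-1/2})$.
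\end{theorem}

The splitting according to $\zeta$ is the counterpart of Goutet's decomposition \cite{Gou}. We turn to the nonlinear relations among the terms. Put $\bar\tau:=(e,-\nu,\zeta)$, and define a compact group by
$$K_\tau:=\begin{cases}\mathrm{U}(s)&\text{if }\bar\tau\ne\tau,\\ \mathrm{USp}(s)&\text{if $\bar\tau=\tau$ and $n$ is odd},\\ \mathrm{O}(s)&\text{if $\bar\tau=\tau$ and $n$ is even}.\end{cases}$$
For a list $S$ in $\cQ_q$ with sum $0$, let $j_S:=\gamma(S)/|\gamma(S)|$, which is the phase of a Jacobi sum. Let $J_\nu:=\prod_v j_{\nu-v}$, where $v$ runs over the distinct entries of $\nu$, and put
$$\Delta_\tau(\lambda):=\phi(\lambda^m-\zeta)^{n-1}/J_\nu .$$
For odd $n$ the numerator is read as $1$.

Two kinds of types need separate treatment. Call $\tau$ \emph{algebraic} if $kA_\nu$ and $kB_\nu$ interlace on $\mathbb{R}/\Z$ for every $k$ prime to $m$. Now suppose that $n$ is even and that $\tau=(e,\nu,\zeta)$ is not algebraic, with $A_\nu=[x,x+\alpha]$ and $B_\nu=[y,y+\eta]$. A type $\tau'=(e,\nu',\zeta)$ is a \emph{Clausen type} attached to $\tau$ if the pair $(A_{\nu'},B_{\nu'})$ is a translate of
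$$\bigl([0,\alpha,-\alpha],\ [\tfrac12,\tfrac12+\eta,\tfrac12-\eta]\bigr).$$

\begin{theorem}\label{thm_Dist}
Let $\mathcal{T}$ contain one member of each pair $\{\tau,\bar\tau\}$ of types that are neither algebraic nor Clausen. For $\lambda\in U$, choose matrices $g_\tau$, $\tau\in\mathcal{T}$, independently and uniformly from the cosets $\{g\in K_\tau:\det g=\Delta_\tau(\lambda)\}$. Put $X_\tau(\lambda):=\Tr g_\tau$ for $\tau\in\mathcal{T}$, and $X_\tau(\lambda):=H_\tau(\lambda)$ for algebraic $\tau$. Then, for every polynomial $f$ in these variables and their conjugates,
$$\frac1q\sum_{\lambda\in U}f\bigl((H_\tau(\lambda))_\tau\bigr)=\frac1q\sum_{\lambda\in U}\mathbb{E}\,f\bigl((X_\tau(\lambda))_\tau\bigr)+O_{n,f}(q^{-1/2}).$$
The other terms are given by $H_{\bar\tau}=\overline{H_\tau}$ and, for a Clausen type $\tau'$ attached to $\tau$, by $H_{\tau'}=\Delta_{\tau'}\,(|H_\tau|^2-1)$.

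If $n$ is odd or $d<n$, there are no Clausen types, and the only algebraic types are those with $m=2$, for which $H_\tau(\lambda)=\phi(\lambda^2-\zeta)$.
\end{theorem}

Finally we determine how large the error can be. For $|z|=1$, put $R_\tau(z):=s-1+z$ if $\bar\tau=\tau$. Otherwise put $R_\tau(z):=s\cos(s^{-1}\arg z)$, where $|\arg z|\le\pi$.

\begin{theorem}\label{thm_Sharp}
Fix $n\ge3$ and an integer $c$ prime to $n$, and let $d=\gcd(n,c-1)$.
\begin{enumerate}
\item If $n$ is odd or $d<n$, then as $q\to\infty$ with $q\equiv c\pmod n$,
$$\max_{\lambda\in U}|E_q(\lambda)|=\max_{\lambda\in U,\ \varepsilon=\pm1}\ \sum_\tau M_\tau R_\tau\bigl((\varepsilon\epsilon_\tau)^{s_\tau}\Delta_\tau(\lambda)\bigr)+o(1).$$
\item If $n/d$ is odd or $d=2$, then as $p$ runs over the primes congruent to $c$ modulo $n$,
$$\limsup_{p\to\infty}\ \max_{\lambda\in U}|E_p(\lambda)|=\beta(n,d).$$
\item If $n/d$ is even and $d>2$, then $|E_q(\lambda)|\le\beta(n,d)-2$ for all $q\equiv c\pmod n$ and all $\lambda\in U$.
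\end{enumerate}
\end{theorem}

The right side in (1) depends on $\lambda$ only through finitely many signs, so (1) gives the maximum in terms of Jacobi sums. This includes case (3), although there we have no closed form for its upper limit over $q$. When $d=n$ is even, Theorem \ref{thm_Dist} conditions on the algebraic terms. These have finite monodromy, and we do not make their joint law explicit.

\section{An Example}\label{sec_Example}

We illustrate the results with the quintic $x_1^5+\dots+x_5^5=5\lambda x_1\cdots x_5$, where $p\ne5$.

Let $q\equiv4\pmod5$ and twist by $\sigma=(1\,2)$. Thus $x_1$ and $x_2$ are conjugate elements of $\F_{q^2}$, and $x_3,x_4,x_5\in\F_q$. Normalising $u_3=0$, we find five classes, represented by $u=(\frac k5,-\frac k5,0,0,0)$. For $k\ne0$, the number $-C(u)$ is the Gauss sum of a character of order $5$ of $\F_{q^2}$, which equals $q$. Theorem \ref{thm_Main} gives
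\begin{multline*}
N=q^3+q^2+q+1+\Gq{\frac15,\frac25,\frac35,\frac45}{1,\,1,\,1,\,1}{\lambda^5}\\
-2q\;\Gq{\frac15,\frac45}{1,\,1}{\lambda^5}-2q\;\Gq{\frac25,\frac35}{1,\,1}{\lambda^5}.
\end{multline*}
For $q=4$ this is $85-11+16$ when $\lambda=1$, and $85+5+0$ otherwise. In this case the equation is $(x_3+x_4+x_5)^2=\lambda\Nm(x_1)x_3x_4x_5$, and a direct count confirms that it has $90$ points.

Now take the untwisted quintic. If $q\not\equiv1\pmod5$, the only type has $\nu=[0,0,0,0,0]$. So $E_q$ is distributed in the limit like the trace on $\mathrm{USp}(4)$, and the best constant is $4$. If $q\equiv1\pmod 5$ there are five types, with $5\nu$ equal to
$$[0,0,0,0,0],\quad[0,0,0,1,4],\quad[0,0,0,2,3],\quad[0,1,1,4,4],\quad[0,2,2,3,3].$$
All satisfy $\bar\tau=\tau$. The limiting law of $E_q$ is therefore that of
$$\Tr g_0+20\Tr g_1+20\Tr g_2+30\Tr g_3+30\Tr g_4$$
on $\mathrm{USp}(4)\times\mathrm{SU}(2)^4$. Its variance is $2601$ and its support is $[-204,204]$.

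\section{Preliminaries}\label{sec_Prelim}

Call a list $S$ \emph{stable} if $qS=S$. Then $\Sigma S\in\cQ_q$ and $\gamma(pS)=\gamma(S)$. Passing from $\F_q$ to $\F_{q^k}$ replaces $\gamma(S)$ by its $k$th power. Let $z(S)$ be the number of zero entries of $S$.

Let $\theta$ be the additive character of $\F_p$ that corresponds to our choice of $(-p)^{1/(p-1)}$ in the Gross--Koblitz formula. We extend it to every finite field by the trace, and write $g(\chi):=\sum_{x\ne0}\chi(x)\theta(x)$.

\begin{theorem}[Gross, Koblitz \cite{GK}; see \cite{Ro} for a proof including $p=2$]\label{thm_GK}
If $x\in\cQ$ and $(q^f-1)x=0$, then the character $\omega^{-(q^f-1)x}$ of $\F_{q^f}^*$ has Gauss sum $-\gamma([x,qx,\dots,q^{f-1}x])$.
\end{theorem}

A stable list is a union of orbits under multiplication by $q$. So the usual properties of Gauss sums give, for stable $S$,
\begin{equation}\label{for_Refl}
|\gamma(S)|^2=q^{\#S-z(S)},\qquad \gamma(S)\gamma(-S)=\chi_{\Sigma S}(-1)\,q^{\#S-z(S)}.
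\end{equation}

We need the Hasse--Davenport product relation for stable lists (cf.\ \cite[Theorem 3.1]{GK}). Let $S/k$ be the list of all $v\in\cQ$ with $kv=x$, as $x$ runs over $S$. For $p\nmid k$, put $P_k:=\gamma([0,\frac1k,\dots,\frac{k-1}k])$.

\begin{lemma}\label{lem_Mult}
Let $S$ be stable. If $p\nmid k$ then
\begin{equation}\label{for_Mult}
\gamma(S/k)=\chi_{-\Sigma S}(k)\,\gamma(S)\,P_k^{\#S}.
\end{equation}
For every $k\ge1$ and $y\in\cQ_q$,
\begin{equation}\label{for_Ratio}
\frac{\gamma(S+ky)}{\gamma(S)}=\chi_y\bigl((k')^{k\,\#S}\bigr)\,\frac{\gamma(S/k+y)}{\gamma(S/k)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\nmid k$. Write $x\in\Z_p$ as $p\hat x-b_x$, with $\hat x\in\Z_p$ and $b_x\in\{0,\dots,p-1\}$. Then
$$\prod_{i=0}^{k-1}\frac{\Gamma_p(\frac{x+i}k)}{\Gamma_p(\frac ik)}=\Gamma_p(x)\,k^{b_x}\,(k^{p-1})^{-\hat x}.$$
For integers $x\ge0$ this follows by induction, because $x-\hat x$ integers in $[0,x)$ are prime to $p$. It extends to $\Z_p$ by continuity, also when $p=2$.

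Multiply this identity over the numbers $x=\langle p^iv\rangle$, for $v\in S$ and $0\le i<r$. They are permuted by $x\mapsto\hat x$. Hence $b:=\sum b_x=(p-1)\sum x$, and $b\equiv(q-1)\Sigma S\pmod{p-1}$. The powers of $k$ multiply to
$$k^b(k^{p-1})^{-b/(p-1)}=\omega(k)^b=\chi_{-\Sigma S}(k).$$
The powers of $-p$ on the two sides of (\ref{for_Mult}) agree, since $\sum_i\frac{x+i}k=x+\sum_i\frac ik$. This proves (\ref{for_Mult}).

For $k=p^ik'$, apply (\ref{for_Mult}) with $k'$ to the lists $p^{-i}S$ and $p^{-i}(S+ky)$, and divide. This gives (\ref{for_Ratio}), as $(k')^{k'}=(k')^k$ in $\F_p$.
\end{proof}

Fix a prime $\ell\ne p$ and identify $\overline{\Q}_\ell$ with $\mathbb{C}$. Write $\cL_v$ for the Kummer sheaf attached to $v\in\cQ$. A \emph{pseudo-reflection} is a matrix $g$ such that $g-1$ has rank one. It is a \emph{transvection} if $\det g=1$ and a \emph{reflection} if $\det g=-1$.

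\begin{theorem}[cf.\ Katz {\cite[Theorem 8.4.2]{K2}}]\label{thm_Katz}
Let $A$, $B$ be disjoint stable lists, not both empty. There is a sheaf on $\mathbb{G}_m/\F_q$ whose trace function over each finite extension $\F_Q$ is $G[A;B\,|\,t]_Q$. Away from $t=1$ it is lisse, geometrically irreducible of rank $\max(\#A,\#B)$, and pure of weight $z(A)+z(B)-1$. The compactly supported cohomology of each of its Kummer twists is one-dimensional, in degree $1$.

If $\#A=\#B$ the sheaf is tame. Its local monodromy at $0$ involves the $\cL_v$ with $v\in A$, and that at $\infty$ the $\cL_v$ with $v\in B$, with one Jordan block for each distinct $v$. Its local monodromy at $1$ is a pseudo-reflection, whose determinant is that of $\cL_{\Sigma B-\Sigma A}(1-t)$.
\end{theorem}

\begin{proof}
Split $A$ and $-B$ into orbits. They define products of fields $V_A$ and $V_B$, with multiplicative characters $\chi_A$ and $\chi_{-B}$. On the corresponding torus take the rank one sheaf with trace function $\chi_A(-x)\chi_{-B}(w)\theta(\Tr w-\Tr x)$. Push it forward with compact supports along $(x,w)\mapsto\Nm(x)/\Nm(w)$.

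Over a splitting field the result is, up to a shift, a constant twist and the substitution $t\mapsto1/t$, the hypergeometric sheaf of \cite[\S\S8.2, 8.4]{K2}. That sheaf has the stated geometric properties and has weight $\#A+\#B-1$. By Theorem \ref{thm_GK} and Fourier inversion, the trace function is $\pm\gamma(A)\gamma(-B)\,G[A;B\,|\,t]$. The sign is that of the permutation by which Frobenius acts on the coordinates of the torus. This constant is raised to the $k$th power in an extension of degree $k$, so a constant twist removes it. The weight then follows from (\ref{for_Refl}).
\end{proof}

We use three facts about monodromy groups. The first two are stated in \cite{BH} over $\mathbb{C}$. They apply here because the tame fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$ is topologically generated by three local monodromies with product $1$.
\begin{enumerate}
\item[(M1)] An irreducible tame local system on $\mathbb{P}^1-\{0,1,\infty\}$ with a pseudo-reflection at $1$ is determined geometrically by its eigenvalues at $0$ and $\infty$ (Levelt; \cite[Theorem 3.5]{BH}).
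\item[(M2)] Let $\#A=\#B$, with entries in $\frac1m\Z/\Z$. The geometric monodromy group is finite if and only if $kA$ and $kB$ interlace for all $k$ prime to $m$ \cite[Theorem 4.8]{BH}.
\item[(M3)] An irreducible semisimple Lie subalgebra of $\mathfrak{gl}_s$ normalised by a pseudo-reflection is $\mathfrak{sl}_s$, $\mathfrak{so}_s$ or $\mathfrak{sp}_s$ \cite[Chapter 1]{K2}.
\end{enumerate}

Let $\Pi$ be the geometric fundamental group of $\mathbb{A}^1-\{\lambda^n=1\}$. Let $\cF$ be a tame lisse sheaf on this curve over $\F_q$, pure of weight $0$. By Deligne \cite[1.3.9, 3.4.1]{De}, the Zariski closure of the image of $\Pi$ has semisimple identity component. The trace formula, the Euler characteristic formula and \cite[3.3.1]{De} give
\begin{equation}\label{for_Deligne}
\frac1q\sum_{\lambda\in U}\Tr(\Fr_\lambda\mid\cF)=\Tr(\Fr\mid\cF_\Pi)+O\bigl(n\operatorname{rank}(\cF)\,q^{-1/2}\bigr),
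\end{equation}
where $\cF_\Pi$ denotes the coinvariants.

Lastly, let $q=p\equiv1\pmod d$. The identification of $\overline{\Q}_p$ with $\mathbb{C}$ determines a prime $\fp$ of $\Q(\zeta_d)$ over $p$, and every such prime occurs. Let $S$ be a list in $\frac1d\Z/\Z$ with sum $0$. By Weil \cite{W2}, $j_S$ is the value at $\fp$ of a unitary Hecke character of $\Q(\zeta_d)$ which is unramified at the finite primes not dividing $d$. Conjugating the Jacobi sum shows that $j_S(\bar\fp)=\overline{j_S(\fp)}$.

\begin{lemma}\label{lem_Hecke}
Let $c$ be prime to $n$, let $d=\gcd(n,c-1)$, and suppose that $n/d$ is odd. There is an infinite sequence of primes $\fp$, lying over primes $p\equiv c\pmod n$, along which every $j_S(\fp)$ tends to $1$.
\end{lemma}

\begin{proof}
The characters $j_S$ form a finitely generated group $\Lambda$. Let $Y$ be the kernel of $(\Z/n)^*\to(\Z/d)^*$. Each $\fp$ of degree one gives a point $((j(\fp))_{j\in\Lambda},\,p)$ of $\widehat\Lambda\times Y$. By Hecke's theorem \cite[Chapter XV]{La}, these points are equidistributed in the subgroup annihilated by those pairs $(j,\psi)\in\Lambda\times\widehat Y$ for which $j\cdot(\psi\circ\Nm)$ is trivial. We want $(1,c)$ to lie in this subgroup, so it suffices to show that $\psi=1$ in every such pair.

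Comparing $\fp$ with $\bar\fp$ shows that $\psi^2=1$. Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $d$. As $\psi\circ\Nm$ is unramified at the primes dividing $n_2$, the character $\psi$ is trivial on the factor $(\Z/n_2)^*$ of $Y$. The other factor has odd order $n_1/d$. Hence $\psi=1$.
\end{proof}

\section{Proofs}\label{sec_Proofs}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
Let $\sigma$ have $b$ cycles, so that $(-1)^b=(-1)^n\sgn(\sigma)$. The characters of $V^*$ are the $\chi_u$ with $u_i=qu_{\sigma(i)}$. The restriction of $\chi_u$ to $\F_q^*$ is $\chi_{\Sigma u}$, and $\chi_y(\prod x_i^{h_i})=\chi_{yh}(x)$. By Theorem \ref{thm_GK} the Gauss sum of $\chi_u$ is $(-1)^b\gamma(u)$. So for $x\in V^*$ and $w\in\F_q^*$,
\begin{equation}\label{for_Fourier}
\theta\Bigl(\sum x_i\Bigr)=\frac{(-1)^b}{\#V^*}\sum_u\gamma(u)\chi_{-u}(x),\qquad
\theta(w)=\frac{-1}{q-1}\sum_{y\in\cQ_q}\gamma(-y)\chi_y(w).
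\end{equation}
If $F(x)$ is the left side of (\ref{Twist}), then
$$q\bigl(1+(q-1)N\bigr)=q^n+\sum_{w\in\F_q^*}\sum_{x\in V}\theta(wF(x)).$$
Put $\Phi(u):=\gamma(u)\gamma(-\Sigma u)\chi_u(-\mu/a)$, so that $C(u)=q^{\delta(u)-1}\Phi(u)$.

For $x\in V^*$, expand the diagonal part and the monomial part of $\theta(wF(x))$ by (\ref{for_Fourier}). Summing over $w$ forces $y=\Sigma u$, and summing over $x$ forces $Du=yh$. So these $x$ contribute $(-1)^{b+1}\sum_{u\in W}\Phi(u)$.

Next let $I$ be a nonempty set of cycles, and consider the $x$ that vanish exactly on $I$. The monomial is then zero. The same expansion on the remaining cycles gives the contribution
$$(q-1)(-1)^{b-\#I}\sum_u\gamma(u)\chi_{-u}(a),$$
summed over the $u$ that vanish on $I$ and satisfy $Du=0$ and $\Sigma u=0$. The $u$ that occur for some $I$ are exactly the $u\in W$ with $\delta(u)=1$, and for them the summand is $\Phi(u)$. For each such $u$, the signs $(-1)^{\#I}$ over the admissible nonempty sets $I$ add up to $-1$. So the $x\notin V^*$ contribute $(-1)^{b+1}(q-1)\sum_{\delta(u)=1}\Phi(u)$. Altogether,
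\begin{equation}\label{for_N}
N=\frac{q^{n-1}-1}{q-1}+(-1)^b\cdot\frac{-1}{q-1}\sum_{u\in W}C(u).
\end{equation}

Fix $u\in W$ and $y\in\cQ_q$. Applying (\ref{for_Ratio}) to the entries of $u$ on each cycle, and to the list $[-\Sigma u]$, gives
$$\frac{\Phi(u+yh)}{\Phi(u)}=\chi_y\bigl((-1)^Dt\bigr)\,\frac{\gamma(A_u^0-y)}{\gamma(A_u^0)}\,\frac{\gamma(-B_u^0+y)}{\gamma(-B_u^0)}.$$
The set $Z_u$ is stable, and $y\in Z_u$ if and only if $\delta(u+yh)=1$. Hence, by (\ref{for_Refl}),
$$\frac{\gamma(Z_u-y)\gamma(-Z_u+y)}{\gamma(Z_u)\gamma(-Z_u)}=\chi_y\bigl((-1)^{\#Z_u}\bigr)\,q^{\delta(u)-\delta(u+yh)}.$$
Since $\#A_u=D'-\#Z_u$, we have $(-1)^{D+\#Z_u}=(-1)^{\#A_u}$ in $\F_q$. Therefore $C(u+yh)/C(u)$ is the summand indexed by $y$ in Definition \ref{def_G}, and
\begin{equation}\label{for_Class}
\frac{-1}{q-1}\sum_{y\in\cQ_q}C(u+yh)=C(u)\,G[A_u;B_u\,|\,t]_q.
\end{equation}
As $\gcd(h_1,\dots,h_n)=1$, the vectors $u+yh$ run once through the class $[u]$. Substituting (\ref{for_Class}) in (\ref{for_N}) completes the proof.
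\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Norm}]
Here $\sigma$ is an $n$-cycle. The entries of $u\in W$ are $x,qx,\dots,q^{n-1}x$, where $(q^n-1)x=0$ and $v:=(q-1)x$ is killed by $n$. If $v=0$ then $u\sim0$, and this class gives the stated term. If $v\ne0$ then $n$ divides $q^n-1$, so $q\equiv1\pmod n$. The entries $x+iv$ are then distinct. So $A_u$ and $B_u$ are empty, and the term vanishes because $t\ne1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Bound}]
We have $z(A_u)+z(B_u)=z(u)+z([\Sigma u])-2\delta(u)$. So (\ref{for_Refl}) gives
$$|C(u)|^2=q^{\,n-1-z(A_u)-z(B_u)}.$$
By Theorem \ref{thm_Katz}, each term in Theorem \ref{thm_Main} is a sum of $\max(\#A_u,\#B_u)$ numbers of absolute value $q^{(n-2)/2}$. This proves the bound.

For (\ref{Dwork}), the set $W/\sim$ consists of the $d^{n-2}$ translation classes of vectors in $(\frac1d\Z/\Z)^n$ with sum $0$. The length of $A_u$ is $n-d$ plus the number of elements of $\frac1d\Z/\Z$ missing from $u$. The latter is the number of translates of $u$ with no zero entry. There are $\frac1d\bigl((d-1)^n+(-1)^n(d-1)\bigr)$ vectors with sum $0$ and no zero entry, and the value $\beta(n,d)$ follows.
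\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Irred}]
For $m\mid n$ and any list $\nu$ of $m$ elements of $\cQ_q\cap\frac1m\Z/\Z$ with sum $0$, put
\begin{equation}\label{for_Mellin}
T_\nu(t):=\frac{-q^{-m/2}}{q-1}\sum_{y\in\cQ_q}q^{\delta(\nu+y)}\,\gamma(\nu+y)\,\gamma(-my)\,\chi_y\bigl((-m)^mt\bigr).
\end{equation}
Here $\delta(\nu+y)=1$ exactly when $0\in\nu+y$. For $m\ge2$, equation (\ref{for_Class}) with $\mu=m$ and $a=(1/t,1,\dots,1)$ shows that $T_\nu(t)=q^{\delta(\nu)-m/2}\gamma(\nu)G[A_\nu;B_\nu\,|\,t]_q$. Thus
$$H_\tau(\lambda)=T_\nu(\lambda^m/\zeta),\qquad E_q(\lambda)=\sum_{[u]}T_u(\lambda^n),$$
where $[u]$ runs over the classes in the previous proof. From (\ref{for_Mellin}) and (\ref{for_Refl}),
\begin{equation}\label{for_Sym}
T_{-\nu}(t)=\overline{T_\nu(t)},\qquad T_{\nu+v}(t)=\chi_{-v}(t)\,T_\nu(t)\quad(v\in\cQ_q,\ mv=0).
\end{equation}
If $v\in\frac ed\Z/\Z$ and $\zeta^e=1$, then $\chi_v(\lambda^m/\zeta)=1$. So $H_\tau$ is well defined and $H_{\bar\tau}=\overline{H_\tau}$. The same identities hold over all extensions of $\F_q$.

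Given $u$, let $e$ be the number of translations that fix it as a list. Then $u=\nu/e$ for a list $\nu$ of length $m=n/e$ in $\frac ed\Z/\Z$ that is fixed by no nonzero translation. We have $0=\Sigma u=\Sigma\nu+\frac{n-m}2$ and $m\Sigma\nu=0$. These force $m\equiv n\pmod2$ and $\Sigma\nu=0$. If $m=1$, then $A_u$ and $B_u$ are empty and the term vanishes. Otherwise $(e,\nu)$ is as in the definition of a type, and every such pair occurs. The list $\nu/e$ has $d/e$ translates, each with $n!/\prod(n_k!)^e$ orderings. So exactly $M_\tau$ classes $[u]$ lead to $(e,\nu)$. For these $\#A_u=es_\tau$, and hence
\begin{equation}\label{for_Rank}
\sum_\tau M_\tau s_\tau=\beta(n,d).
\end{equation}

By (\ref{for_Mult}) we have $\gamma(u+y)=\chi_{-ny}(e)\gamma(\nu+ey)P_e^m$, and (\ref{for_Refl}) gives $P_e^m=\epsilon_\tau q^{(n-m)/2}$. Also $\delta(u+y)=\delta(\nu+ey)$. An element $y'\in\cQ_q$ equals $ey$ for exactly $\sum_{\zeta^e=1}\chi_{y'}(1/\zeta)$ values of $y$. Therefore
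$$T_u(\lambda^n)=\epsilon_\tau\sum_{\zeta^e=1}T_\nu(\lambda^m/\zeta),$$
which proves the formula for $E_q$.

Let $\cH_\nu$ be the constant twist of the sheaf in Theorem \ref{thm_Katz} that has trace function $T_\nu$. It is pure of weight $0$ away from $t=1$. Let $\cF_\tau$ be its pullback by $\lambda\mapsto\lambda^m/\zeta$. The entries of $A_\nu$ are distinct and killed by $m$, so $\cF_\tau$ extends to a lisse sheaf at $\lambda=0$. On $\mathbb{A}^1$ it is ramified exactly where $\lambda^m=\zeta$. Since $\Sigma A_\nu-\Sigma B_\nu=\frac{m-1}2$, the local monodromy at these points is a transvection for odd $n$ and a reflection for even $n$.

The ramification locus determines $m$ and $\zeta$. For two types with the same $m$ and $\zeta$ we have, geometrically,
\begin{equation}\label{for_Hom}
\operatorname{Hom}(\cF_\tau,\cF_{\tau'})=\bigoplus_{mv=0}\operatorname{Hom}(\cH_\nu,\cH_{\nu'}\otimes\cL_v).
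\end{equation}
The pair $(A_\nu,B_\nu)$ determines $\nu$. So the summand indexed by $v$ vanishes unless $\nu'=\nu+v$. It follows that the $\cF_\tau$ are geometrically irreducible and pairwise non-isomorphic. Applying (\ref{for_Deligne}) to $\cF_\tau\otimes\cF_{\tau'}^\vee$ gives the orthogonality relations.
\end{proof}

We keep the sheaves $\cH_\nu$ and $\cF_\tau$ for the remaining proofs. By (\ref{for_Sym}) and Chebotarev's theorem, $\cF_{\bar\tau}\cong\cF_\tau^\vee$ over $\F_q$. So if $\bar\tau=\tau$, the arithmetic monodromy group preserves a nondegenerate symmetric or alternating form. An orthogonal group contains no transvection, and a symplectic group contains no reflection. Hence for every $\tau$ the arithmetic monodromy group lies in the complexification of $K_\tau$. By purity, the semisimple part of $\Fr_\lambda$ is conjugate there to an element $F_\tau(\lambda)\in K_\tau$, whose trace is $H_\tau(\lambda)$.

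\begin{lemma}\label{lem_Det}
We have $\det F_\tau(\lambda)=\Delta_\tau(\lambda)$. If $d=n$, the eigenvalues of Frobenius on the stalk of $\cF_\tau$ at $0$ are the $j_{\nu+v}$ with $v\in A_\nu$.
\end{lemma}

\begin{proof}
The local monodromy shows that the determinant of $\Fr_t$ on $\cH_\nu$ is
$$\kappa\,\chi_{\Sigma A_\nu}(t)\,\phi(1-t)^{m-1}$$
for a constant $\kappa$. This constant is the determinant of Frobenius on the stalk at $0$ of $\cF_{(e,\nu,1)}$. That stalk is a sum of lines indexed by $v\in A_\nu$, and Frobenius permutes them cyclically along the orbits of multiplication by $q$.

Let $v$ have an orbit of length $f$, and work over $\F_{q^f}$. The line indexed by $v$ is the space of inertia invariants at $0$ of $\cH_\nu\otimes\cL_{-v}$. This sheaf has no global invariants, so the line injects into its one-dimensional $H^1_c$ on $\mathbb{G}_m$. By the trace formula and (\ref{for_Mellin}) over $\F_{q^f}$, the $f$th power of Frobenius acts on the line by
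$$\prod_{i=0}^{f-1}q^{-m/2}\,\gamma(\nu+q^iv).$$
If $d=n$, then $f=1$ and $\zeta$ is an $m$th power in $\F_q$. This proves the second assertion.

In general, let $\iota$ be the sign of multiplication by $q$ on $\frac1m\Z/\Z$. The complement of $A_\nu$ in this group consists of the negatives of the entries of $\nu$, and is fixed pointwise. Moreover $\prod_{mv=0}\gamma(\nu+v)=P_m^m$. Hence $\kappa$ is a positive multiple of $\iota P_m^m/J_\nu$, and $|\kappa|=1$.

Suppose that $m$ is odd. For $\nu=[0,\dots,0]$ the sheaf is symplectic, so $\kappa=1$. This shows that $\iota P_m^m>0$, and hence that $\kappa=1/J_\nu$ for every $\nu$.

Suppose that $m$ is even. Then $P_m^2=\phi(-1)q^{m-1}$ by (\ref{for_Refl}). The sign $\iota$ is the value of $\phi$ at the discriminant of $x^m-1$, which is $\phi(-1)^{m/2-1}$. So $\kappa=\phi(-1)/J_\nu$.

Finally $\Sigma A_\nu\in\frac{m-1}2+\frac ed\Z$, so $\chi_{\Sigma A_\nu}(\lambda^m/\zeta)=\phi(\zeta)^{m-1}$. Putting $t=\lambda^m/\zeta$ gives the first assertion.
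\end{proof}

\begin{lemma}\label{lem_Mono}
Let $\tau$ be a type that is not algebraic. The identity component of the geometric monodromy group of $\cF_\tau$ is the complexification of $K_\tau\cap\mathrm{SL}_s$.
\end{lemma}

\begin{proof}
Call the group $\mathbf{G}$. It is irreducible. It is generated as an algebraic group by pseudo-reflections, because $\mathbb{A}^1$ has no nontrivial tame covers. Its identity component $\mathbf{G}^0$ is semisimple, and is nontrivial by (M2).

The isotypic components of the stalk under $\mathbf{G}^0$ are permuted transitively and have dimension at least $2$. A pseudo-reflection cannot move such a component, so there is only one. The stalk is then $V_1\otimes V_2$, with $\mathbf{G}^0$ acting irreducibly on $V_1$ and trivially on $V_2$, and every element of $\mathbf{G}$ has the form $g_1\otimes g_2$. Such an element is not a pseudo-reflection if both factors have dimension at least $2$. So $\mathbf{G}^0$ is irreducible, and by (M3) it is $\mathrm{SL}_s$, $\mathrm{SO}_s$ or $\mathrm{Sp}_s$. This settles the case $\bar\tau=\tau$.

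If $\mathbf{G}^0\ne\mathrm{SL}_s$, then $s\ge3$ and $\mathbf{G}$ preserves a nondegenerate form up to scalars. In dimension at least $3$, a pseudo-reflection that is a similitude has multiplier $1$, as its eigenvalues show. So $\cF_\tau$ is geometrically self-dual, and hence $\bar\tau=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Dist}]
We begin with the Clausen types. Let $n$ be even and let $\tau$ be non-algebraic with $s=2$. Write $\Ad$ for the endomorphisms of trace zero. The sheaf $\Ad\cH_\nu\otimes\cL_{1/2}(1-t)$ is irreducible of rank $3$ and has a reflection at $1$. Its parameters at $0$ and $\infty$ are $[0,\alpha,-\alpha]$ and $[\frac12,\frac12+\eta,\frac12-\eta]$. By (M1) and the decomposition used in (\ref{for_Hom}), a type $\tau'$ with the same $m$ and $\zeta$ is a Clausen type attached to $\tau$ if and only if, geometrically,
\begin{equation}\label{for_Clausen}
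\cF_{\tau'}\otimes\det\cF_{\tau'}\cong\Ad\cF_\tau.
\end{equation}
In that case $\bar\tau'=\tau'$. Both sides then have arithmetic monodromy in $\mathrm{SO}_3$, which contains no nontrivial scalar, so they are isomorphic over $\F_q$. Taking traces gives $H_{\tau'}=\Delta_{\tau'}(|H_\tau|^2-1)$.

Next we prove independence, by the method of Goursat, Kolchin and Ribet (cf.\ \cite[\S1.8]{K2}). Let $\cF$ be the sum of the $\cF_\tau$ over $\mathcal{T}$ and the algebraic types. Let $\fg$ and $\fg_\tau$ be the Lie algebras of the geometric monodromy groups of $\cF$ and $\cF_\tau$. We claim that the inclusion $\fg\subseteq\bigoplus_{\tau\in\mathcal{T}}\fg_\tau$ is an equality.

The algebra $\fg$ is semisimple, so it is the direct sum of its minimal $\Pi$-stable ideals. No $\fg_\tau$ has a nonzero proper $\Pi$-stable ideal; for $\mathfrak{so}_4$ this holds because a reflection swaps the two factors. So exactly one minimal ideal has nonzero image in $\fg_\tau$, and it maps isomorphically. If the claim fails, there is therefore a $\Pi$-equivariant isomorphism $\fg_\tau\cong\fg_{\tau'}$ for two distinct members of $\mathcal{T}$. A pseudo-reflection acts nontrivially on these algebras, so $\tau$ and $\tau'$ have the same $m$ and $\zeta$.

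Orthogonal algebras occur only for even $n$, and $\mathfrak{sp}_s$ with $s\ge4$ only for odd $n$. The isomorphisms between classical Lie algebras thus leave three possibilities.
\begin{itemize}
\item The algebras are $\mathfrak{sl}_2$ and $\mathfrak{so}_3$. Then (\ref{for_Clausen}) holds, contrary to the choice of $\mathcal{T}$.
\item One standard representation becomes a half-spin representation of $\mathfrak{so}_6$ or $\mathfrak{so}_8$. This is impossible, because its isomorphism class is stable under $\Pi$, whereas a reflection swaps the two half-spin representations.
\item The standard representations correspond, up to duality.
\end{itemize}
In the last case, replace $\tau$ by $\bar\tau$ if necessary. Schur's lemma gives a geometric isomorphism $\cF_{\tau'}\cong\cF_\tau\otimes\cL$ with $\cL$ tame of rank one, and shows that $\cL$ is unique. Both $\cF_\tau$ and $\cF_{\tau'}$ are invariant under multiplying $\lambda$ by $m$th roots of unity, so $\cL$ is too. It therefore has the same local monodromy at all the points $\lambda^m=\zeta$, and it is unramified elsewhere on $\mathbb{A}^1$. Comparing eigenvalues, this local monodromy is $1$, or possibly $-1$ when $s=2$ and $n$ is even. So either $\cL$ is trivial, or $s=2$ and $\cL\cong(\det\cF_\tau)^{-1}$. Thus $\tau'$ is $\tau$ or $\bar\tau$, a contradiction. This proves the claim.

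Let $K$ be the product of the $K_\tau$ over the summands of $\cF$, and let $F(\lambda):=(F_\tau(\lambda))_\tau\in K$. By the claim and Lemma \ref{lem_Mono}, the geometric monodromy group of $\cF$ contains the normal subgroup
$$K^1:=\prod_{\tau\in\mathcal{T}}(K_\tau\cap\mathrm{SL}_{s_\tau})$$
of $K$. By Lemma \ref{lem_Det}, the expectation in the theorem is the average over the coset $F(\lambda)K^1$. A polynomial in the traces and their conjugates is a finite linear combination of irreducible characters $\Tr\rho$ of $K$, so it suffices to treat one of these. If $\rho$ is trivial on $K^1$, the two sides agree term by term. Otherwise $\rho$ has no $K^1$-invariants, and its character has average zero on every coset. The sheaf $\rho(\cF)$ is then tame, pure of weight $0$ and without coinvariants, so the left side is $O(q^{-1/2})$ by (\ref{for_Deligne}).

It remains to check the last sentence of the theorem. For odd $n$ every monodromy group contains a transvection, so no type is algebraic. Let $n$ be even and $d<n$, so that $m\ge2d/e$. If $\tau$ is algebraic then $B_\nu$ has no repeated entry, so all multiplicities in $\nu$ are at most $2$. Every element of $\frac ed\Z/\Z$ must then occur exactly twice. As no nonzero translation fixes $\nu$, we get $e=d$ and $m=2$. In this case $s=1$ and $H_\tau=\Delta_\tau=\phi(\lambda^2-\zeta)$. Finally $s\ge m-d/e\ge m/2$. So $s=2$ would force $\nu=[0,0,\frac12,\frac12]$, which is fixed by a translation. Hence there are no Clausen types.
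\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Sharp}]
(1) The number $R_\tau(z)$ is the largest value of $\operatorname{Re}\Tr g$ over the $g\in K_\tau$ of determinant $z$. This is clear for the orthogonal and symplectic groups. For $\mathrm{U}(s)$ we have $s\ge3$ here. Vary two eigenvalues of a maximising $g$, keeping their product fixed. Either they are equal, or their product is $-1$ and their real parts cancel. In the second case $\operatorname{Re}\Tr g\le s-2<s\cos(\pi/s)$. So the maximum is attained at a scalar matrix, as required.

Since $\varepsilon E_q(\lambda)=\sum_\tau M_\tau\operatorname{Re}\Tr(\varepsilon\epsilon_\tau F_\tau(\lambda))$, Lemma \ref{lem_Det} shows that the left side of (1) is at most the maximum on the right.

For the reverse inequality, note that the $\Delta_\tau(\lambda)$ are constant if $n$ is odd. If $n$ is even, they depend only on the values of $\phi$ at the monic irreducible factors of $\lambda^n-1$ over $\F_q$. By Weil's bound for character sums, each pattern of values occurs for at least $2^{-n}q-O_n(\sqrt q)$ elements $\lambda$. Given $\eta>0$, the random model of Theorem \ref{thm_Dist} therefore comes within $\eta$ of the maximum with probability bounded below in terms of $n$ and $\eta$. By polynomial approximation, Theorem \ref{thm_Dist} holds with error $o(1)$ for continuous test functions. So for large $q$ some $|E_q(\lambda)|$ is within $2\eta$ of the maximum.

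(2) Suppose first that $n/d$ is odd. If $e$ is even, then $4\mid n$, so $4\mid d$ and $\phi(-1)=1$. Thus every $\epsilon_\tau$ is $1$. Let $\fp$ run through the sequence in Lemma \ref{lem_Hecke}, so that every $J_\nu$ tends to $1$.

If $d<n$, we use (1) with $\varepsilon=1$. For even $n$, choose $\lambda$ so that every monic irreducible factor of $\lambda^n-1$ takes a nonzero square value. Then every $\Delta_\tau(\lambda)$ tends to $1$, and the sum in (1) tends to $\beta(n,d)$ by (\ref{for_Rank}).

If $d=n$, let $\mathcal{V}:=\bigoplus_\tau\cF_\tau^{\oplus M_\tau}$. It has rank $\beta:=\beta(n,n)$ and trace function $E_p$. By Lemma \ref{lem_Det}, all its Frobenius eigenvalues at $\lambda=0$ tend to $1$. For fixed $k$, the same is then true of the eigenvalues on the coinvariants of $(\mathcal{V}\otimes\mathcal{V}^\vee)^{\otimes k}$. The dimension of these coinvariants is at least that of the coinvariants under $\mathrm{GL}_\beta$. So (\ref{for_Deligne}) gives, along our sequence,
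$$\liminf\ \frac1p\sum_{\lambda\in U}|E_p(\lambda)|^{2k}\ \ge\ \int_{\mathrm{U}(\beta)}|\Tr g|^{2k}\,dg.$$
The $2k$th root of the integral tends to $\beta$ as $k\to\infty$. Hence $\max_\lambda|E_p(\lambda)|$ tends to $\beta$.

The remaining case is $d=2$ with $4\mid n$. If $e=1$, then $J_\nu$ is either $1$ or the phase of $\gamma(\frac12)^n$, which is $\phi(-1)^{n/2}=1$. There are two types with $e=2$. They have $\nu=[0,\dots,0]$, $m=n/2$, odd $s$, and a common sign $\epsilon_\tau=\epsilon$. For large $p$, Weil's bound gives $\lambda\in U$ with $\phi(\lambda^m-1)=\phi(\lambda^m+1)=\epsilon$. Then $\epsilon_\tau^{s_\tau}\Delta_\tau(\lambda)=1$ for every type, and (1) gives the result.

(3) Here $q$ is odd and $d$ is even. Since $n/d$ is even and prime to $(q-1)/d$, the latter is odd. So $\chi_v(-1)=-1$ for $v=\frac1d$. Consider the two types with $e=1$ given by
$$\nu_0=[0,\dots,0],\qquad \nu_1=[0,\dots,0,v,-v].$$
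Both satisfy $\bar\tau=\tau$, and their ranks $n-1$ and $n-3$ are odd. We have $J_{\nu_0}=1$, while $J_{\nu_1}$ is the phase of
$$\bigl(\gamma(v)\gamma(-v)\bigr)^{n-1}\,\gamma(2v)\gamma(-2v),$$
which is $-1$ by (\ref{for_Refl}). By Lemma \ref{lem_Det}, the two orthogonal matrices $F_\tau(\lambda)$ have opposite determinants. So for either sign $\varepsilon$, one of the two matrices $\varepsilon F_\tau(\lambda)$ has determinant $-1$, and hence has trace at most $s_\tau-2$. Together with (\ref{for_Rank}), this gives $\varepsilon E_q(\lambda)\le\beta(n,d)-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abdelraouf, \emph{Hypergeometric motives from toric hypersurfaces}, arXiv:2509.17624.

\bibitem{BRS} R. Barman, H. Rahman, N. Saikia, \emph{Counting points on Dwork hypersurfaces and $p$-adic hypergeometric functions}, Bull. Aust. Math. Soc. \textbf{94} (2016).

\bibitem{Be} F. Beukers, \emph{Fields of definition of finite hypergeometric functions}, arXiv:1805.02863.

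\bibitem{BH} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem{Go} H. Goodson, \emph{Hypergeometric functions and relations to Dwork hypersurfaces}, arXiv:1510.07661.

\bibitem{Gou} P. Goutet, \emph{Isotypic decomposition of the cohomology and factorization of the zeta functions of Dwork hypersurfaces}, arXiv:0912.2075.

\bibitem{GK} B. Gross, N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. \textbf{109} (1979), 569--581.

\bibitem{K1} N. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton, 1988.

\bibitem{K2} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

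\bibitem{K3} N. Katz, \emph{Another look at the Dwork family}, in Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009, 89--126.

\bibitem{Ko} N. Koblitz, \emph{The number of points on certain families of hypersurfaces over finite fields}, Compositio Math. \textbf{48} (1983), 3--23.

\bibitem{La} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem{M1} D. McCarthy, \emph{The trace of Frobenius of elliptic curves and the $p$-adic gamma function}, Pacific J. Math. \textbf{261} (2013), 219--236.

\bibitem{M2} D. McCarthy, \emph{The number of $\F_p$-points on Dwork hypersurfaces and hypergeometric functions}, arXiv:1608.05697.

\bibitem{M3} D. McCarthy, \emph{The number of $\F_q$-points on diagonal hypersurfaces with monomial deformation}, arXiv:2308.01522.

\bibitem{MW} M. Moisio, D. Wan, \emph{On Katz's bound for the number of elements with given trace and norm}, J. Reine Angew. Math. \textbf{638} (2010), 69--74.

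\bibitem{Na} A. Nakagawa, \emph{Artin $L$-functions of diagonal hypersurfaces and generalized hypergeometric functions over finite fields}, arXiv:2111.15054.

\bibitem{Ro} A. Robert, \emph{The Gross--Koblitz formula revisited}, Rend. Sem. Mat. Univ. Padova \textbf{105} (2001), 157--170.

\bibitem{SB} Sulakashna, R. Barman, \emph{Number of $\F_q$-points on diagonal hypersurfaces and hypergeometric function}, arXiv:2210.11732.

\bibitem{W1} A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\bibitem{W2} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\end{thebibliography}

\end{document}
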